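\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A formula whose quantifier no II$_1$ factor eliminates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Farah's theorem that a type II$_1$ summand
rules out quantifier elimination, using one explicit formula for all
tracial von Neumann algebras.
\end{abstract}
\maketitle

A quantifier-free formula sees a tuple in a tracial von Neumann algebra only
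through finitely many of its moments. With one quantifier it becomes possible
to ask how well two tuples can be intertwined. In order to refute quantifier
elimination it therefore suffices to show that moments do not control the
answer to this question.

Goldbring, Hart, and Sinclair refuted quantifier elimination for the
hyperfinite II$_1$ factor \cite[Theorem~2.1]{GHS}, by using a pair of
embeddings into its ultrapower which Brown had shown not to be unitarily
conjugate \cite[Corollary~6.11]{Brown}. Farah extended their result to all
tracial von Neumann algebras with a type II$_1$ summand
\cite[Theorem~1]{Farah}. His proof combines representations of a property~(T)
group, Voiculescu's theorem on free Haar unitaries in matrix ultraproducts,
embeddability of crossed products, and a criterion for quantifier elimination
in terms of ultrapowers. Farah, Jekel, and Pi went on to classify the tracial
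von Neumann algebras that eliminate quantifiers \cite{FJP}. Their paper, whose
analysis of II$_1$ factors is based on random matrices and quantum expanders,
contains a remark with a second argument for Farah's theorem.

The proof given here needs none of these tools, and it treats factors and
non-factors at once. It comes down to counting words in a free product of
copies of $\bbZ/2\bbZ$ and applying H\"older's inequality. Throughout, fix an
integer $k\geq 5$ (the reader may take $k=5$), put $\theta=2/\sqrt k<1$, and let
\[
\varphi(\bar x,\bar y)=\sup_{\|z\|\leq 1}\ \frac1k\sum_{j=1}^k
\re\tau(z^*x_jzy_j).
\]

\begin{thm}\label{T.main}
Let $(N,\tau)$ be a tracial von Neumann algebra whose type II$_1$ summand is
nonzero, and let $w>0$ be the trace of the unit of this summand. Then every
quantifier-free formula $\psi(\bar x,\bar y)$ satisfies
\[
\|\varphi-\psi\|_N\geq (1-\theta)w/4.
\]
In particular, quantifier elimination fails for the theory of $N$.
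\end{thm}

The idea is to place representations of two finite quotients of one group in
orthogonal corners of $N$. If both quotients are large, then the moments of
low degree do not depend on which quotients were chosen. However, $\varphi$ is
large when the two quotients are equal, and it is small when the first is
much larger than the second.

The underlying principle, that nonamenability keeps a tuple away from
finite-dimensional subalgebras and thereby produces non-conjugate matrix
approximations, is Jung's \cite{Jung}. It was carried over to arbitrary
ultraproducts of II$_1$ factors by Atkinson and Kunnawalkam Elayavalli
\cite{AKE}, and to the noncommutative Wasserstein distance by Gangbo, Jekel,
Nam, and Shlyakhtenko \cite[Proposition~1.7]{GJNS}. Our Lemma~\ref{L.key} is a
quantitative instance of this principle, proved directly. The use of
orthogonal corners is the familiar $2\times 2$ matrix trick, and the removal
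of a constant by taking high roots is a standard device, used for example in
\cite{CHH}.

Definitions and two classical facts about words are stated in \S\ref{S.prelim}.
The main estimate and the proof of Theorem~\ref{T.main} occupy
\S\ref{S.main}. The two facts are proved in \S\ref{S.words}, and
\S\ref{S.remarks} relates the argument to ultrapowers.

For continuous logic see \cite{BYBHU}, and for the language of tracial von
Neumann algebras see \cite{FHS}. The trace $\tau$ is a faithful normal tracial
state, $\|a\|_2=\tau(a^*a)^{1/2}$, and $\tr_d$ is the normalized trace on
$M_d(\bbC)$. From the structure theory of von Neumann algebras we use only the
following fact (see \cite[Lemma~6.5.6]{KR}): for every $d\geq 1$, every
projection in an algebra of type II$_1$ is a sum of $d$ orthogonal,
Murray--von Neumann equivalent, projections.

\section{Quantifier-free formulas and words}\label{S.prelim}

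All variables range over the operator norm unit ball. For a formula
$\chi(\bar x)$ let
\[
\|\chi\|_N=\sup_{\bar a}|\chi^N(\bar a)|,
\]
where $\bar a$ ranges over tuples in the unit ball of $N$. This is the value of
a sentence, so it is the same in all models of the theory of $N$.

\begin{definition}
The theory of $N$ \emph{eliminates quantifiers} if for every formula
$\chi(\bar x)$ and every $\varepsilon>0$ some quantifier-free $\psi(\bar x)$
satisfies $\|\chi-\psi\|_N<\varepsilon$.
\end{definition}

Terms of the language are $*$-polynomials, and atomic formulas are their
$2$-norms and the real and imaginary parts of their traces. Hence the value of a
quantifier-free formula at a tuple is a function of the traces of finitely
many $*$-monomials in that tuple.

Let $\Gamma=\langle s_1,\dots,s_k\mid s_1^2=\dots=s_k^2=e\rangle$. Each
$g\in\Gamma$ is represented by a unique reduced word, that is, a word in which
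adjacent letters are distinct. Let $B_n$ be the finite set of elements whose
reduced word has length at most $n$. For $m\geq 1$ and $g\in \Gamma$ let
\[
\mu_m(g)=k^{-m}\,\bigl|\{(j_1,\dots,j_m)\mid s_{j_1}\cdots s_{j_m}=g\}\bigr|.
\]
Thus $\mu_m$ vanishes outside of $B_m$. The first part of the following is the
residual finiteness of $\Gamma$, and the second is a crude form of Kesten's
estimate \cite{Kesten}.

\begin{proposition}\label{P.words}
For every $m\geq 1$ the following hold.
\begin{enumerate}
\item\label{I.finite} For some $d$ there is a unitary representation
$\lambda\colon\Gamma\to M_d(\bbC)$ with finite range such that
$\tr_d(\lambda(g))=0$ for all $g\in B_{2m}\setminus\{e\}$.
\item\label{I.count} $\sum_{g}\mu_m(g)^2\leq\theta^{2m}$.
\end{enumerate}
\end{proposition}

\section{Finite quotients in orthogonal corners}\label{S.main}

If $p\in N$ is a projection, a \emph{representation in $pNp$} is a
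homomorphism $\pi$ from $\Gamma$ into the unitary group of $pNp$. Then
$\pi(\bar s)=(\pi(s_1),\dots,\pi(s_k))$ is a tuple of self-adjoint contractions
in $N$.

\begin{lemma}\label{L.key}
Let $p$ and $q$ be nonzero projections in a tracial von Neumann algebra $N$,
and let $\pi$ and $\rho$ be representations in $pNp$ and $qNq$, respectively.
Suppose that $m\geq 1$, that $\tau(\pi(g))=0$ for all
$g\in B_{2m}\setminus\{e\}$, and that the range of $\rho$ has finite
cardinality $D$. Then
\[
\varphi^N(\pi(\bar s),\rho(\bar s))\leq \tau(p)\,\theta\, D^{1/m}.
\]
\end{lemma}

\begin{proof}
Write $t=\tau(p)$, and define a self-adjoint operator $T$ on $L^2(N,\tau)$ by
\[
T\xi=\frac1k\sum_{j=1}^k\pi(s_j)\,\xi\,\rho(s_j).
\]
We have to bound $\langle Tz,z\rangle$ for a contraction $z\in N$. Replacing
$z$ with $pz$ does not change this number, so we may assume
$\|z\|_2\leq t^{1/2}$.

Expand $T^mz$ and collect the terms according to the value of $\rho(g)$:
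\[
T^mz=\sum_{g\in B_m}\mu_m(g)\,\pi(g)z\rho(g)^*
=\sum_{u\in\rho[\Gamma]}c_uzu^*,
\qquad
c_u=\sum_{g:\ \rho(g)=u}\mu_m(g)\pi(g).
\]
By assumption the elements $\pi(g)$, for $g\in B_m$, are orthogonal in
$L^2(N,\tau)$, and each has norm $t^{1/2}$. So
Proposition~\ref{P.words}\eqref{I.count} gives $\|c_u\|_2\leq t^{1/2}\theta^m$.
There are $D$ values of $u$, and $zu^*$ is a contraction, hence
\[
\|T^mz\|_2\leq D\,t^{1/2}\theta^m.
\]
Let $\nu$ be the spectral measure of $T$ at $z$. Its total mass is
$\|z\|_2^2\leq t$, and H\"older's inequality yields
\begin{align*}
\langle Tz,z\rangle=\int r\,d\nu(r)
&\leq t^{1-\frac1{2m}}\Bigl(\int r^{2m}\,d\nu(r)\Bigr)^{\frac1{2m}}\\
&=t^{1-\frac1{2m}}\,\|T^mz\|_2^{1/m}\leq t\,\theta\,D^{1/m}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Write the unit of the type II$_1$ summand as $p+q$, where $p$ and $q$ are
orthogonal projections and $p=vv^*$, $q=v^*v$ for some $v\in N$. Let
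$t=\tau(p)=\tau(q)=w/2$.

For every $d$, splitting $p$ into $d$ equivalent projections gives a unital
copy of $M_d(\bbC)$ in $pNp$, on which $\tau$ agrees with $t\cdot\tr_d$. By
Proposition~\ref{P.words}\eqref{I.finite}, for each $n\geq 1$ there is
therefore a representation $\pi_n$ in $pNp$, with range of finite cardinality
$D_n$, such that $\tau(\pi_n(g))=0$ for $g\in B_{2n}\setminus\{e\}$. Then
$\rho_n(g)=v^*\pi_n(g)v$ defines a representation in $qNq$ with the same
properties. Let $\bar a_n=\pi_n(\bar s)$ and $\bar b_n=\rho_n(\bar s)$.

Fix a quantifier-free $\psi(\bar x,\bar y)$, and choose $n\geq 1$ such that
$\psi$ involves only $*$-monomials of degree at most $n$. Evaluate a nonconstant
$*$-monomial of degree at most $n$ at $(\bar a_m,\bar b_n)$, where $m\geq n$.
If it contains variables from both $\bar x$ and $\bar y$, the result is $0$
because $pq=0$. Otherwise the result is $\pi_m(g)$ or $\rho_n(g)$ for some
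$g\in B_n$ that depends only on the monomial, and its trace is $t$ if $g=e$ and
$0$ if $g\neq e$. In no case does the trace depend on $m$, and therefore
\begin{equation}\label{E.same}
\psi^N(\bar a_m,\bar b_n)=\psi^N(\bar a_n,\bar b_n)
\qquad\text{for all }m\geq n.
\end{equation}
On the other hand, $v^*\pi_n(s_j)v\rho_n(s_j)=\rho_n(s_j)^2=q$ for all $j$.
The choice $z=v$ and Lemma~\ref{L.key} give, respectively,
\begin{equation}\label{E.different}
\varphi^N(\bar a_n,\bar b_n)\geq t
\qquad\text{and}\qquad
\varphi^N(\bar a_m,\bar b_n)\leq t\,\theta\,D_n^{1/m}.
\end{equation}
By \eqref{E.same} and \eqref{E.different},
$2\|\varphi-\psi\|_N\geq t(1-\theta D_n^{1/m})$ for all $m\geq n$. Letting
$m\to\infty$ we obtain $\|\varphi-\psi\|_N\geq t(1-\theta)/2=(1-\theta)w/4$.
\end{proof}

\section{Proof of Proposition~\ref{P.words}}\label{S.words}

Both arguments are classical, and we include them to keep this note
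self-contained.

\begin{proof}
\eqref{I.finite} Let $\sigma_j$ be the permutation of $B_{2m}$ that swaps $h$
and $s_jh$ whenever both belong to $B_{2m}$, and fixes all other points. Since
$\sigma_j^2$ is the identity, $s_j\mapsto\sigma_j$ extends to a homomorphism
$\sigma\colon\Gamma\to\Sym(B_{2m})$. If $g\in B_{2m}$, then every terminal
segment of its reduced word lies in $B_{2m}$, and so $\sigma(g)$ sends $e$ to
$g$. Hence $\sigma(g)$ is not the identity for $g\in B_{2m}\setminus\{e\}$.
Let $\lambda$ be the composition of $\sigma$ with the left regular
representation of the finite group $\Sym(B_{2m})$.

\eqref{I.count} Reversing a word inverts its product, so
$\mu_m(g)=\mu_m(g^{-1})$ and $\sum_g\mu_m(g)^2=\mu_{2m}(e)$. Read a word of
length $2m$ with product $e$ from left to right. Each letter changes the
reduced length of the partial product by $\pm1$, so exactly $m$ letters
decrease it. Such a letter is determined by the letters before it, since it
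must equal the last letter of their reduced product. The word is thus
determined by the positions and the values of the other $m$ letters, and
\[
\mu_{2m}(e)\leq k^{-2m}\binom{2m}{m}k^m\leq(4/k)^m=\theta^{2m}.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{S.remarks}

The proofs in \cite{GHS} and \cite{Farah} produce an embedding into an
ultrapower that cannot be extended to a larger algebra. One can also be read
off from the proof above. Let $\cU$ be a nonprincipal ultrafilter on $\bbN$,
and choose $m(n)\geq n$ so that $D_n^{1/m(n)}\to 1$. In $N^{\cU}$ let
$\bar a=(\bar a_n)/\cU$, $\bar a'=(\bar a_{m(n)})/\cU$, and
$\bar b=(\bar b_n)/\cU$. The tuples $(\bar a,\bar b)$ and $(\bar a',\bar b)$
have the same $*$-moments, so there is a trace-preserving embedding of
$\mathrm W^*(\bar a,\bar b)$ into $N^{\cU}$ that sends the first to the second.
It has no trace-preserving extension to $\mathrm W^*(\bar a,\bar b,v)$. Indeed,
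the image of $v$ would witness $\varphi^{N^{\cU}}(\bar a',\bar b)\geq t$,
whereas \eqref{E.different} and \L o\'s's theorem bound this value by
$\theta t$.

Some form of nonamenability has to enter any such example. If $N$ is a II$_1$
factor, then any two trace-preserving embeddings of a separable hyperfinite
tracial von Neumann algebra into $N^{\cU}$ are unitarily conjugate. Tuples with
equal moments and different types must therefore generate algebras that are not
hyperfinite. In our proof nonamenability is used only through the inequality
$\theta<1$.

Finally, the argument does not address the stronger conjecture from
\cite{Farah} that a type II$_1$ summand also rules out model completeness. For
results in that direction see \cite[Theorem~B]{FJP}.

\end{document}
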